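\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A Hub Approach to Communication Routing\\[4pt]
with Fourth-Root Overload}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent Abstract:

In the {\it Multiple Shortest Path Problem}, $N_R$ requests are to be routed
through a network of $N$ nodes at minimal total length, subject to link
capacities. The Potts mean field method for this problem has no performance
guarantee. Rigorous rounding methods keep the length optimal, but may overload
a link by about $\sqrt{\min(N,N_R)}$. We give a randomized polynomial-time
algorithm for arbitrary directed or undirected networks. It either proves that
a problem is unsolvable, or returns a routing that is no longer than the
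optimum and overloads no link by more than
$O(\min\{N_R^{1/4}\log N,\;N^{1/4}\log^{5/4}N\})$. The method attaches fuzzy
spanning trees to a few hub nodes and lets requests exchange path segments on
their way to and from a hub. The exponent $1/4$ is best possible. It is
attained by explicit problems, and reaching any smaller exponent at optimal
length is NP-hard, even for problems that have a legal solution.

\section*{Introduction}

A communication network has to carry many transmissions at once over links of
limited capacity. The Multiple Shortest Path Problem ({\bf MSPP}) asks for one
path per request, such that the capacities are respected and the total length
is minimal. H\"akkinen, Lagerholm, Peterson and S\"oderberg \cite{hlps}
approached it with Potts mean field annealing. Each request has a fuzzy
spanning tree, from which a propagator extracts a fuzzy path. They reported
very good solutions for random problems with up to 15 nodes and 15 requests,
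but no bound on either length or overload.

An efficient method with a guarantee has to give something up. Deciding
solvability is NP-complete \cite{eis}, in directed networks already for two
requests \cite{fhw}. For undirected networks, Zhao and Xiao \cite{zx} recently
gave an exact algorithm for shortest disjoint paths, with running time
$N^{2^{O(N_R^2)}}$. For many requests, the usual compromise is to round a
fractional solution, keeping its length and accepting some overload.

Randomized rounding \cite{rt} gives an overload $O(\sqrt{C\log N}+\log N)$ for
capacities up to $C$. If the paths have at most $q$ links, iterated rounding
gives $O(q)$ \cite{karp,bn}. Vector balancing gives $O(\sqrt{q\log N})$
\cite{bana,bdgl}, and the recent solution of the Koml\'os problem \cite{gfl}
affects only the logarithm. Since $C$ can be of order $N_R$ and $q$ of order
$N$, these bounds amount to $\sqrt{\min(N,N_R)}$, up to logarithms. To our
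knowledge, smaller exponents have been obtained only for special networks or
request patterns, see e.g.\ ref.~\cite{msw}.

In this paper the square root is replaced by a fourth root, for all networks.
We use fuzzy trees and propagators in the spirit of ref.~\cite{hlps}, but root
them at {\em hubs} shared by many requests. A request first decides only which
hub to visit. The traffic of each hub is then rounded as a whole.

We also show that the fourth root is the right answer, both as the gap between
fractional and proper routings and as the threshold of NP-hardness. All claims
are proved; no numerical experiments are reported.

The closest earlier results concern a {\em fixed} system of unique shortest
paths. Bodwin et al.\ \cite{bod} showed that its worst-case hereditary
discrepancy in undirected networks is $N^{1/4}$, up to logarithms. Deng et al.\
\cite{deng} reached the same exponent for private range queries, by balancing
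hubs against short paths. These results do not apply directly to the MSPP,
where a request is fractional precisely because it is spread over several
paths. Our hard problems use heavily overlapping shortest paths, an idea from
refs.~\cite{bh,bod}. They also follow Charikar, Newman and Nikolov \cite{cnn}
in amplifying an NP-hard problem by a matrix with large singular values.

\section*{The Multiple Shortest Path Problem}

A problem instance consists of:
\begin{itemize}
\item A directed or undirected network with $N\ge2$ nodes and no parallel
  links.
\item A rational length $d_e\ge0$ and an integer capacity $C_e\ge0$ for each
  link $e$. The largest capacity is denoted by $C$.
\item A list of $N_R$ requests $r$, with startnodes $a_r$ and endnodes $b_r$.
\end{itemize}
A {\em routing} assigns to each request a loop-free path from $a_r$ to $b_r$.
The {\em load} $L_e$ is the number of paths using $e$. The {\em length} and the
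{\em overload} of the routing are
\begin{equation}
  D=\sum_e d_eL_e, \qquad \Delta=\max_e\,\max(L_e-C_e,0).
\end{equation}
The first formula defines the length of any load vector. A routing is
{\em legal} if $\Delta=0$. A problem is {\em solvable} if it has a legal
routing, and $D_{\rm opt}$ is then the least length of one. Throughout we write
\begin{equation}
  \ell=\lceil\log_2N\rceil+1 .
\end{equation}

By a {\em Potts neuron} we mean a finite set of states $o$ with rational
weights $v_o\ge0$ that sum to one. To {\em freeze} it is to move all weight to
one state. A {\em fuzzy routing} has one neuron per request, with paths as
states, and its loads are the weighted averages. Finding a shortest legal fuzzy
routing is a linear program ({\bf LP}), the fractional multicommodity flow
problem, and takes polynomial time \cite{schr}. If the LP is infeasible, the
problem is unsolvable. For a solvable problem its value obeys
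$D_{\rm LP}\le D_{\rm opt}$.

Merely freezing the neurons of a given fuzzy routing cannot beat the square
root (cf.\ ref.~\cite{ms}). Take a $K\times K$ Hadamard matrix $M$ and a chain
of $K$ diamonds, with all capacities $K/2$ and $K$ requests from end to end.
Let request $r$ give weight $1/2$ to the path that passes diamond $x$ on the
side $M_{xr}=\pm1$, and weight $1/2$ to the opposite path. This fuzzy routing
is legal. Any freezing is a sign vector $\varepsilon$ with
$|M\varepsilon|^2=K^2$, so it overloads some link by at least $\sqrt K/2$. A
better method has to create new paths.

\section*{Routing to a Single Node in the Potts Language}

We begin with the simpler case where all traffic goes to one node $h$. In this
section and the next, the network is directed, so it has fewer than $N^2$ arcs.

A {\em flow into $h$} is a non-negative arc vector $g$ whose outflow exceeds
its inflow by a supply $\sigma_a\ge0$ at each node $a\ne h$. Cancelling flow
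around directed cycles keeps the supplies and increases no load, so we take $g$
to be acyclic. Three standard facts will be needed.

\paragraph{Fuzzy trees.}
Suppose $g\neq0$, and let every node other than $h$ that has an outflow pick
one outgoing arc with positive flow. Every node other than $h$ with an inflow
has an outflow, and there are no cycles. The picked arcs therefore form a tree
$T$ directed towards $h$. Let $\chi_T(a)$ be the incidence vector of the tree
path from $a$ to $h$, and put $g_T=\sum_a\sigma_a\chi_T(a)$.

Take the largest $\lambda\le1$ with $g-\lambda g_T\ge0$. If $\lambda=1$, then
$g-g_T$ is an acyclic circulation and vanishes. Otherwise
$(g-\lambda g_T)/(1-\lambda)$ has the same supplies and fewer arcs, and we
repeat. This gives a {\em fuzzy tree}: at most $N^2$ trees, with weights
$\lambda_T$ summing to one, such that $g=\sum_T\lambda_Tg_T$. Define its
{\em propagator} by
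\begin{equation}
  F(a)=\sum_T\lambda_T\,\chi_T(a) \quad (\sigma_a>0), \qquad F(h)=0 .
\end{equation}
Then $F(a)$ is a unit flow from $a$ to $h$, with entries in $[0,1]$, and
\begin{equation}
  \sum_a\sigma_aF(a)=g . \label{sumrule}
\end{equation}

\paragraph{Factorization.}
Number the nodes of each tree $0,1,2,\ldots$ in depth-first order from $h$. The
nodes whose tree path uses a given arc $e$ then form an interval, which is
empty if $e\notin T$. Call $[p2^b,(p+1)2^b)$ a {\em block}, for integers
$p\ge0$ and $0\le b<\ell$. Each node lies in $\ell$ blocks. Each interval is
the disjoint union of the maximal blocks it contains, and there are at most two
of these of each size.

Introduce one coordinate for each pair of a tree and a block. Let $s_a$ have
the entry $\sqrt{\lambda_T}$ at the blocks of $T$ that contain $a$. Let
$\rho_e$ have the entry $\sqrt{\lambda_T}$ at the blocks that make up the
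interval of $e$ in $T$. All other entries are zero.
Then\footnote{Square roots only serve to share a factor between $\rho$ and $s$.
Here and below they can be replaced by rational factors with the same product,
at the cost of a constant in the norms.}
\begin{equation}
  F_e(a)=\rho_e\cdot s_a, \qquad |\rho_e|^2\le2\ell, \qquad |s_a|^2\le\ell .
  \label{factor}
\end{equation}

\paragraph{Integer flows.}
Let $\phi$ be a flow into $h$ with integer supplies. The flows with the same
supplies that lie between $\lfloor\phi\rfloor$ and $\lceil\phi\rceil$ on every
arc form a polytope with integer vertices \cite{schr}. By the algorithmic form
of Carath\'eodory's theorem, we can find in polynomial time a neuron whose
states are such integer flows $\phi_o$, with
\begin{equation}
  \phi=\sum_ov_o\phi_o, \qquad
  \phi_{o,e}-\lfloor\phi_e\rfloor\in\{0,1\} . \label{intflow}
\end{equation}

Reversing all arcs gives the same three facts for flows out of $h$.

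\section*{The Hub Approach to MSPP}

We now combine several fuzzy trees to treat the general problem.

\begin{result}
There is an absolute constant $c_0$ and a randomized algorithm, with polynomial
expected running time, that turns any fuzzy routing with length $\bar D$ and
loads $\bar L_e$ into a routing with
\begin{equation}
  D\le\bar D, \qquad L_e\le\bar L_e+\Delta_0, \qquad
  \Delta_0=c_0\min\left\{N_R^{1/4}\ell,\;N^{1/4}\ell^{5/4}\right\}.
  \label{main}
\end{equation}
These bounds hold on every run, and links with $\bar L_e=0$ stay unused.
\end{result}

Applied to the LP optimum, this gives $D\le D_{\rm LP}$ and
$\Delta\le\Delta_0$. If no overload can be tolerated, one solves the LP with
the reduced capacities $\max(C_e-\lceil\Delta_0\rceil,0)$ instead. Whenever
that LP is feasible, the outcome is a legal routing no longer than its optimum.

It suffices to treat directed networks. An undirected link is replaced by two
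opposite arcs whose loads are added, which at most doubles $c_0$.

\subsection*{Hub Selection and the Propagators}

First give all requests with the same start- and endnode their average flow.
Decompose each such flow into at most $N^2$ paths and discard its cycles. No
load increases, and at most $N^4$ distinct paths remain. A state is now a
request together with one of its paths.

Some states will be assigned to a {\em hub}, which is a node on their path. The
others are called {\em direct}. The two bounds in eq.~(\ref{main}) come from
two rules for choosing the hubs. In both, $N_H$ denotes the number of hubs.

\paragraph{The load rule.}
Put $\tau=\ell\lceil\sqrt{N_R}\rceil$. As long as some node is visited by
unassigned states of total weight above $\tau$, make it a hub and assign these
states to it. The total weight of all states is $N_R$, so
\begin{equation}
  N_H\le\sqrt{N_R}/\ell . \label{loadrule}
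\end{equation}
The direct states put a load of at most $\tau$ on each node, and hence on each
arc.

\paragraph{The hop rule.}
This is the usual hitting-set construction, cf.\ ref.~\cite{uy}. Put
$q=\lceil\sqrt N\ell^{3/2}\rceil$, and call a path {\em long} if it has more
than $q$ arcs. By averaging, some node lies on at least a fraction $q/N$ of the
distinct unassigned long paths. Make it a hub, assign the states with these
paths to it, and repeat. If there are long paths at all, then $q<N$, and the
process ends after at most $1+(N/q)\ln N^4$ steps. Hence
\begin{equation}
  N_H=O\left(\sqrt{N/\ell}\right), \label{hoprule}
\end{equation}
and each direct path has at most $q$ arcs.

\medskip
With either rule, cut the paths assigned to a hub $h$ at that hub. The weighted
sum of their first parts is a flow into $h$, and that of their second parts is
a flow out of $h$. Cancel cycles in each, and form the propagators
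$F^{\rm in}_h$ and $F^{\rm out}_h$. A state $o$ of request $r$ is given the
load vector
\begin{equation}
  u_o=\begin{cases}
  F^{\rm in}_h(a_r)+F^{\rm out}_h(b_r) & \text{if $o$ is assigned to $h$},\\
  \text{the incidence vector of its path} & \text{if $o$ is direct}.
  \end{cases} \label{states}
\end{equation}
By eq.~(\ref{sumrule}), $\sum_ov_ou_o\le\bar L$ on every arc. The length has
therefore not increased either. A hub state has now forgotten its own path, and
shares the fuzzy trees of its hub with the other states assigned there.

Place the $2N_H$ factorizations (\ref{factor}) in disjoint sets of coordinates.
A hub state uses two of them, and an arc may appear in all. This gives
$u_{o,e}=\rho_e\cdot s_o$ with $|s_o|^2\le2\ell$ and $|\rho_e|^2\le4N_H\ell$.
After rescaling, all hub states obey
\begin{equation}
  u_{o,e}=\rho_e\cdot s_o, \qquad |s_o|\le1, \qquad
  |\rho_e|^2\le8N_H\ell^2 . \label{hubfactor}
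\end{equation}
Under the hop rule the direct states can be included. Add one coordinate per
arc, put $s_o=u_o/\sqrt q$ in these coordinates for a direct state, and give
$\rho_e$ the entry $\sqrt q$ at coordinate $e$. Then eq.~(\ref{hubfactor})
holds for all states, with the last bound replaced by $8N_H\ell^2+q$.

\subsection*{Load and Length Control}

In place of thermal annealing, we freeze the neurons one binary digit at a
time, following Lov\'asz, Spencer and Vesztergombi \cite{lsv}. The error of
each step is controlled through a factorization, as in ref.~\cite{mnt}.

The tool for this is the Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett
\cite{bdgl}. By their main theorem, for any vectors $w_i$ of Euclidean norm at
most one, it finds in polynomial time random signs $\varepsilon_i$ such that
$Y=\sum_i\varepsilon_iw_i$ obeys ${\rm E}\,e^{\theta\cdot Y}\le
e^{20|\theta|^2}$ for every vector $\theta$. Markov's inequality then gives
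\begin{equation}
  \Pr\big[\,|\theta\cdot Y|>t|\theta|\,\big]\le2e^{-t^2/80} . \label{tail}
\end{equation}

\begin{lemma}\label{freeze}
Consider a set of neurons whose states carry load vectors $u_o$ with entries in
$[0,2]$. Suppose that the states are divided into two kinds.
\begin{itemize}
\item {\em Factorized} states obey $u_{o,e}=\rho_e\cdot s_o$, for given vectors
  with $|s_o|\le1$ and $|\rho_e|\le\gamma$.
\item {\em Light} states have entries in $[0,1]$, and together obey
  $\sum_{o\ {\rm light}}v_ou_{o,e}\le\tau$ on every arc.
\end{itemize}
Then all neurons can be frozen, in polynomial expected time, so that the length
of the total load $\sum_ov_ou_o$ does not increase, and no arc load increases
by more than
\begin{equation}
  O\left((\gamma+\sqrt\tau)\sqrt\ell+\ell\right). \label{freezeerr}
\end{equation}
\end{lemma}

\noindent{\em Proof.}
Let $L'_e$ and $L''_e$ be the current loads from the factorized and the light
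states, respectively. Choose the least $J$ such that $2^J$ is at least twice
the number of states. Round every weight down to a multiple of $2^{-J}$, and
give the remainder in each neuron to its shortest state. The length does not
increase. A total weight of at most $1/2$ is moved, so no load grows by more
than one, and $L''_e\le\tau+1$.

Now let $j=J,J-1,\ldots,1$. At the start of step $j$ all weights are multiples
of $2^{-j}$. Call $o$ {\em odd} if $2^jv_o$ is odd. Each neuron has an even
number of odd states, and we group them into pairs $(o,o')$. Given a sign
$\varepsilon$ for each pair, update
\begin{equation}
  v_o\to v_o+\varepsilon2^{-j}, \qquad v_{o'}\to v_{o'}-\varepsilon2^{-j} .
  \label{update}
\end{equation}
The weights stay non-negative and normalized, and become multiples of
$2^{-(j-1)}$. After step $1$ every neuron is frozen.

To choose the signs, introduce a new coordinate for each light state $o$, and
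let $s_o$ be the corresponding unit vector. The vectors $\rho_e$, and the $s_o$
of factorized states, vanish in the new coordinates. Let $\eta_e$ have the
entry $u_{o,e}$ at each odd light state $o$, and zeros elsewhere. An odd state
has weight at least $2^{-j}$, so
\begin{equation}
  |\eta_e|^2\le\sum_{o\ {\rm odd,\ light}}u_{o,e}\le2^jL''_e .
\end{equation}
Run the Gram--Schmidt walk on the vectors $(s_o-s_{o'})/2$, and let $Y$ be
their signed sum. The update (\ref{update}) changes $L'_e$ by
$2^{1-j}\rho_e\cdot Y$ and $L''_e$ by $2^{1-j}\eta_e\cdot Y$.

Put $t=12\sqrt\ell$, so that $4N^2e^{-t^2/80}\le1/2$. By eq.~(\ref{tail}), with
probability at least $1/2$ the changes obey
\begin{equation}
  |\delta L'_e|\le2^{1-j}t\gamma, \qquad
  |\delta L''_e|\le2^{1-j/2}\,t\sqrt{L''_e} \label{accept}
\end{equation}
on all arcs. Repeat the walk until this happens. If the update would increase
the length, reverse all signs. This reverses the change in length and preserves
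eq.~(\ref{accept}).

Summed over $j$, the growth of $L'_e$ is at most $2t\gamma$. Since
$\sqrt{y+2\kappa\sqrt y}\le\sqrt y+\kappa$ for $y,\kappa\ge0$, step $j$ raises
$\sqrt{L''_e}$ by at most $2^{-j/2}t$, and all steps together raise it by less
than $3t$. The total load on an arc thus grows by at most
\[
  1+2t\gamma+6t\sqrt{\tau+1}+9t^2 ,
\]
which is of the order (\ref{freezeerr}). \done

\subsection*{Freezing and Path Extraction}

Lemma~\ref{freeze} is used twice. The first time, it is applied to the request
neurons, with the states (\ref{states}).

Under the load rule the hub states are factorized and the direct states are
light. By eqs.~(\ref{loadrule},\ref{hubfactor}), both $\gamma^2=8N_H\ell^2$ and
$\tau$ are $O(\sqrt{N_R}\,\ell)$. The loads grow by $O(N_R^{1/4}\ell)$.

Under the hop rule all states are factorized. By eq.~(\ref{hoprule}),
$\gamma^2=8N_H\ell^2+q=O(\sqrt N\ell^{3/2})$. The loads grow by
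$O(N^{1/4}\ell^{5/4})$.

Each request has now chosen a direct path or a hub. For each hub $h$, sum over
the requests that chose it:
\begin{equation}
  \phi^{\rm in}_h=\sum_rF^{\rm in}_h(a_r), \qquad
  \phi^{\rm out}_h=\sum_rF^{\rm out}_h(b_r) . \label{hubflows}
\end{equation}
These $2N_H$ flows have integer supplies, so eq.~(\ref{intflow}) turns each
into a neuron. Set the fixed parts $\lfloor\phi\rfloor$ aside, and use
$\phi_o-\lfloor\phi\rfloor$ as load vectors. Their entries are $0$ or $1$, so
all states are light, with $\tau=2N_H$. The second use of Lemma~\ref{freeze}
makes all hub flows integral and adds $O(\sqrt{N_H\ell}+\ell)$ to the loads.
Under either rule this is within the previous bound.

The integer flow into $h$ decomposes into cycles and one path from $a_r$ to $h$
for each request that chose $h$. The flow out of $h$ likewise provides a path
from $h$ to each $b_r$. Join the two paths of each request and erase any loops,
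which can only lower the loads.

No step has increased the length or used an arc with $\bar L_e=0$, and each
step takes polynomial expected time. Choosing the better of the two rules
proves Result~1. \done

\section*{Hard Problems and Lower Bounds}

To gauge the method we construct problems on which no method can do much
better.

\begin{result}
The following statements hold both for directed acyclic networks and for
undirected networks, with positive integer lengths polynomial in $N$.
\begin{itemize}
\item[(a)] There are arbitrarily large problems with a feasible LP, in which
  every routing of length at most $D_{\rm LP}$ has
  \[
  \Delta=\Omega\left(\max\left\{N^{1/4}/\ell^{5/4},\;N_R^{1/4}/\ell,\;
  C^{1/2}/\ell\right\}\right).
  \]
\item[(b)] Let $0<\epsilon<1/4$. Unless ${\rm P}={\rm NP}$, no polynomial-time
  algorithm finds, for every solvable problem, a routing with
  \[
  D\le D_{\rm opt}, \qquad \Delta\le\max(N,N_R,C^2)^{1/4-\epsilon} .
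  \]
  Unless ${\rm RP}={\rm NP}$, the same is true of randomized algorithms.
\end{itemize}
\end{result}

The idea is to run one copy of a small partition problem along each of many
shortest paths in a grid. If the small problem has no solution, every copy
makes an error. The grid is built so that these errors cannot cancel.

\subsection*{A Grid of Shortest Paths}

Let $K=2^m$ with $m\ge1$. For integers $0\le x<2K$ and $0\le j<K$, define
\begin{equation}
  H_m(x,j)=\sum_{b=0}^{m-1}\left\lfloor\frac{x}{2^b}\right\rfloor
  \left\lfloor\frac{j}{2^{m-1-b}}\right\rfloor . \label{height}
\end{equation}
Each term is at most $2xj/K<4K$, so $0\le H_m<4mK$. For $0\le p,j<K$, the
{\em track} $(p,j)$ is the sequence of cells
\begin{equation}
  \big(x,\;2mp+H_m(x,j)\big), \qquad x=0,\ldots,2K-1 .
\end{equation}
The {\em grid} consists of the cells and the steps used by these $K^2$ tracks.
All heights are below $6mK$, so there are at most $12mK^2$ cells. The number
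$\nu_c$ of tracks through a cell $c$ is at most $K$, since $c$ and $j$
determine $p$. The columns $x<K$ form the left half of the grid, and the others
form the right half.

Between columns $x$ and $x+1$, the track $(p,j)$ rises by
\[
  \delta_x(j)=H_m(x+1,j)-H_m(x,j)
  =\sum_{0\le b<m,\ 2^b\mid x+1}\left\lfloor j/2^{m-1-b}\right\rfloor .
\]
This is non-decreasing in $j$, and $\delta_x(0)=0$. Give a step that starts in
column $x$ and rises by $s\ge0$ the {\em price}
\begin{equation}
  P_x(s)=\sum_{k=1}^{s}\big(2\,\#\{j':\delta_x(j')<k\}-1\big).
\end{equation}
Each term lies between $1$ and $2K-1$. The total price of a track is therefore
less than $B=8mK^2$.

Fix $j$. The terms with $k\le\delta_x(j)$ are at most $2j-1$, and those with
$k>\delta_x(j)$ are at least $2j+1$. Hence $P_x(s)-2js$ has its only minimum at
$s=\delta_x(j)$. All left-to-right paths between two given cells have the same
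total rise. It follows that {\em each track is the unique cheapest
left-to-right path between its ends}.

\subsection*{Errors Do Not Cancel}

Given a real number $z_{pj}$ for each track, let $(Az)(c)$ be the sum of these
numbers over the tracks through the cell $c$.

\begin{lemma}\label{rigid}
With $c$ running over either half of the grid,
\begin{equation}
  \sum_c(Az)(c)^2\ \ge\ \frac{K}{10m}\sum_{p,j}z_{pj}^2 .
\end{equation}
\end{lemma}

\noindent{\em Proof.}
We first show that, for real $\theta$ and any complex numbers $Z_j$,
\begin{equation}
  \sum_{x<2^m}\Big|\sum_{j<2^m}e^{\ii\theta H_m(x,j)}Z_j\Big|^2
  \ \ge\ \big(2-|1+e^{\ii\theta}|\big)^m\sum_{j<2^m}|Z_j|^2 .
  \label{butterfly}
\end{equation}
For $m=0$, with $H_0=0$, this is an equality. For $m\ge1$, write
$x=x'+2^{m-1}f$ and $j=2j'+j_0$, where $f,j_0\in\{0,1\}$ and
$0\le x',j'<2^{m-1}$. Eq.~(\ref{height}) gives
\[
  H_m(x,j)=H_{m-1}(x',j')+f\,\big(\psi(j')+j_0\big), \qquad
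  \psi(j')=H_m(2^{m-1},2j') .
\]
The inner sum in eq.~(\ref{butterfly}) thus equals
$\sum_{j'}e^{\ii\theta H_{m-1}(x',j')}W_{fj'}$, where
\[
  W_{fj'}=e^{\ii\theta f\psi(j')}\big(Z_{2j'}+e^{\ii\theta f}Z_{2j'+1}\big).
\]
With $S=|Z_{2j'}|^2+|Z_{2j'+1}|^2$, we have
\[
  |W_{0j'}|^2+|W_{1j'}|^2
  =2S+2\,{\rm Re}\big[(1+e^{\ii\theta})\overline{Z_{2j'}}Z_{2j'+1}\big]
  \ \ge\ \big(2-|1+e^{\ii\theta}|\big)S .
\]
Applying the induction hypothesis for $f=0$ and for $f=1$ proves
eq.~(\ref{butterfly}).

Now put $Z_j(\theta)=\sum_pz_{pj}e^{2\ii mp\theta}$. For a column $x<K$, the
inner sum in eq.~(\ref{butterfly}) is then $\sum_y(Az)(x,y)\,e^{\ii y\theta}$.
By Parseval's identity, the average of the left side of eq.~(\ref{butterfly})
over $\theta\in[0,2\pi]$ is the sum of $(Az)(c)^2$ over the left half.

Keep only the window $|\theta-\pi|\le\pi/(2m)$. There
$|1+e^{\ii\theta}|\le\pi/(2m)$, so the factor on the right side is at least
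\[
  K\left(1-\frac{\pi}{4m}\right)^m\ge K\left(1-\frac\pi4\right)>\frac K5 .
\]
The window is exactly one period of $Z_j$, so
\[
  \frac1{2\pi}\int_{\rm window}|Z_j(\theta)|^2\,d\theta
  =\frac1{2m}\sum_pz_{pj}^2 .
\]
This proves the claim for the left half. For the right half,
eq.~(\ref{height}) gives $H_m(K+x,j)=H_m(K,j)+H_m(x,j)$. The same argument
applies with $Z_j$ multiplied by the phase $e^{\ii\theta H_m(K,j)}$. \done

\subsection*{Building the Problems}

Let $\Gamma$ be a tripartite graph whose classes $I_0,I_1,I_2$ each have
$n\ge2$ vertices. A {\em partition} of $\Gamma$ is a set of triangles that
covers every vertex exactly once. A {\em fuzzy partition} gives the triangles
non-negative weights that sum to one at every vertex. From $\Gamma$ and the
grid we build an MSPP as follows.
\begin{itemize}
\item Each cell $c$ is replaced by $n$ disjoint arcs $(c,\beta)$, called
  {\em gates}, each of capacity $\nu_c$. The label $\beta$ runs over $I_1$ in
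  the left half and over $I_2$ in the right half.
\item Each grid step $c\to c'$ gives arcs from the head of $(c,\beta)$ to the
  tail of $(c',\beta')$. Within a half there is such an arc when
  $\beta=\beta'$. Across the middle there is one when $\beta\beta'$ is an edge
  of $\Gamma$.
\item For each track and each $\alpha\in I_0$ there is a request, with a new
  startnode and a new endnode. The startnode has arcs to the tails of those
  gates of the track's first cell whose labels are adjacent to $\alpha$. The
  endnode has arcs from the heads of those gates of the last cell whose labels
  are adjacent to $\alpha$.
\item All arcs other than gates have capacity $K$. An arc that comes from a
  grid step has length $B$ plus the price of the step. All other arcs have
  length $B$.
\end{itemize}
For the undirected version, ignore the directions. In both versions
\begin{equation}
  N_R=nK^2, \qquad 2N_R\le N\le26nmK^2, \qquad C=K . \label{sizes}
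\end{equation}

The nodes fall into $4K+2$ layers, with arcs only between consecutive layers. A
path that moves only forward has $4K+1$ arcs. Any other path for a request has
at least $4K+3$, and two extra arcs are longer than the price of a track. Every
path for a request therefore has length at least $(4K+1)B$ plus the price of
its track. Equality holds exactly when the path follows that track, with a
label $\beta$ in the left half and a label $\beta'$ in the right half such that
$\alpha\beta\beta'$ is a triangle of $\Gamma$. Let $D^*$ be the sum of these
lower bounds over all requests.

Suppose that $\Gamma$ has a fuzzy partition. Let each request use the triangles
through its $\alpha$, with the given weights. Each track then puts load exactly
one on each gate of its cells, and at most one on any other arc along it. This
is a legal fuzzy routing, so $D_{\rm LP}=D^*$. In the same way a partition
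gives a legal routing, and then $D_{\rm opt}=D^*$.

\begin{lemma}\label{gap}
If $\Gamma$ has no partition, every routing of length at most $D^*$ has
\begin{equation}
  \Delta\ge\frac{\sqrt K}{8mn} . \label{gapbound}
\end{equation}
\end{lemma}

\noindent{\em Proof.}
In such a routing each request follows its track and selects a triangle. For
$\beta\in I_1\cup I_2$, let $1+z^\beta_{pj}$ be the number of requests of track
$(p,j)$ that use the label $\beta$. For a fixed track, the integers
$z^\beta_{pj}$ sum to zero over $I_1$, and also over $I_2$. They do not all
vanish, since the $n$ selected triangles would then form a partition. Hence
$\sum_\beta(z^\beta_{pj})^2\ge2$ for each of the $K^2$ tracks.

Load minus capacity on the gate $(c,\beta)$ equals
$X_{c\beta}=(Az^\beta)(c)$. Applying Lemma~\ref{rigid} to each $z^\beta$, in
the half where $\beta$ is a label, gives
\begin{equation}
  \sum_{c,\beta}X_{c\beta}^2\ge\frac{K}{10m}\cdot2K^2=\frac{K^3}{5m} .
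  \label{below}
\end{equation}
At a fixed cell the $n$ numbers $X_{c\beta}$ sum to zero and are at most
$\Delta$. They are therefore at least $-(n-1)\Delta$. Summing
$(\Delta-X_{c\beta})(X_{c\beta}+(n-1)\Delta)\ge0$ over $\beta$ gives
$\sum_\beta X_{c\beta}^2\le n(n-1)\Delta^2$. The left side of
eq.~(\ref{below}) is thus at most $12mK^2n^2\Delta^2$, and
$\Delta^2\ge K/(60m^2n^2)$. \done

\subsection*{Integrality Gap and NP-Hardness}

We obtain $\Gamma$ from three-dimensional matching. Here three classes of equal
size are given, along with a list of triples that have one element in each
class. The question is whether some of the triples cover every element exactly
once. It is NP-complete \cite{gj}.

We use the local replacement of ref.~\cite{gj}, keeping track of the classes.
The elements become vertices. For each triple $(\xi_0,\xi_1,\xi_2)$ and each
$i=0,1,2$, add a new vertex $\xi'_i$ to class $i$, and new vertices $\mu_i$ and
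$\zeta_i$ to the other two classes, one to each. Add the edges of the triangles
$\xi_i\mu_i\zeta_i$, $\xi'_i\mu_i\zeta_i$ and $\xi'_0\xi'_1\xi'_2$. The graph
is tripartite, has classes of equal size, and contains no other triangles.

The nine new vertices of a triple can be covered in just two ways. One uses the
three triangles $\xi'_i\mu_i\zeta_i$ and covers no element. The other uses the
remaining four triangles and covers $\xi_0,\xi_1,\xi_2$. So $\Gamma$ has a
partition exactly when the matching problem has a solution. Mixing the two ways
turns a fractional matching into a fuzzy partition.

For part (a), let each class be $\{0,1\}$, with the triples $000$, $011$, $101$
and $110$. Any two triples share an element, so there is no matching. Giving
each triple the weight $1/2$ covers every element exactly once. The resulting
$\Gamma$ has $n=14$, a fuzzy partition and no partition. Thus $D_{\rm LP}=D^*$,
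and Lemma~\ref{gap} gives $\Delta\ge\sqrt K/(112m)$. By eq.~(\ref{sizes}) we
have $m=\Theta(\ell)$, and the three bounds follow.

For part (b), start from an arbitrary matching problem, and let $K$ be the
least power of two with $K\ge n^{1/\epsilon}$. The MSPP is built in polynomial
time. We have $K^{2\epsilon}\ge n^2$ and $m=O(\log n)$, so for all large $n$
eq.~(\ref{sizes}) gives
\[
  \max(N,N_R,C^2)^{1/4-\epsilon}\le(26nm)^{1/4}\,\frac{\sqrt K}{n^2}
  <\frac{\sqrt K}{8mn} .
\]
Run the supposed algorithm, stopping it at its time bound. If there is a
matching, the problem is solvable, and the algorithm returns a routing with
$D\le D^*$ and $\Delta<\sqrt K/(8mn)$. If there is none, Lemma~\ref{gap} shows
that no such routing exists. Checking the output therefore decides the matching
problem, with one-sided error if the algorithm is randomized. This proves
Result~2. \done

The bounds are collected in Table~\ref{tab}.

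\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
 & Nodes & Requests & Capacity \\
\hline
Earlier algorithms & $\tilde O(N^{1/2})$ & $\tilde O(N_R^{1/2})$
  & $\tilde O(C^{1/2})$ \\
Hub algorithm & $O(N^{1/4}\ell^{5/4})$ & $O(N_R^{1/4}\ell)$ & -- \\
\hline
Integrality gap & $\Omega(N^{1/4}/\ell^{5/4})$ & $\Omega(N_R^{1/4}/\ell)$
  & $\Omega(C^{1/2}/\ell)$ \\
NP-hard to reach & $N^{1/4-\epsilon}$ & $N_R^{1/4-\epsilon}$
  & $C^{1/2-\epsilon}$ \\
\hline
\end{tabular}
\end{center}
\caption{Worst-case overload at optimal total length, in terms of each problem
parameter. The symbol $\tilde O$ hides powers of $\ell\approx\log_2N$.}
\label{tab}
\end{table}

\section*{Summary and Outlook}

We have shown that the MSPP can be routed at optimal length, in polynomial
expected time, with an overload of $\min(N,N_R)^{1/4}$ times a power of
$\log N$. This holds on every network. It improves on randomized rounding by a
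power as soon as the capacities exceed $\sqrt{\min(N,N_R)}$ by a power. The
gain has three sources:
\begin{itemize}
\item A few hubs capture all but a lightly loading, or short, set of paths.
\item The propagator of a fuzzy tree factorizes with logarithmic norms, so the
  choice of hubs disturbs a load by only about $\sqrt{N_H}$.
\item The traffic into or out of a hub is a single flow, which can be rounded
  with an error below one on every arc.
\end{itemize}

The exponent $1/4$ cannot be lowered in either $N$ or $N_R$. The same problems
show that the exponent $1/2$ in $C$, given by randomized rounding, cannot be
lowered either.

Several questions remain. The upper and lower bounds differ by powers of
$\log N$. The lower bounds rely on the total length being optimal, so allowing
a few percent of extra length may permit a smaller overload. Finally, the
algorithm is centralized, and no attempt has been made to match the low CPU
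demand of the heuristic in ref.~\cite{hlps}. A distributed version with the
same guarantee would be of practical interest.

\section*{Appendix A. The Hub Algorithm}

\subsection*{Initialization}

Solve the LP, and report the problem as unsolvable if the LP is infeasible.
Otherwise average the flows of requests with common ends and decompose them
into paths.

Select hubs by the load rule if $N_R\le N\ell$, and by the hop rule otherwise.
For each hub, build the two fuzzy trees and their factorizations
(eq.~(\ref{factor})). Set up the request neurons according to
eq.~(\ref{states}).

\subsection*{Iteration}

\noindent\fbox{\begin{minipage}{0.95\textwidth}
To freeze a set of neurons:
\begin{itemize}
\item Round the weights down to multiples of $2^{-J}$, giving the remainder in
  each neuron to its shortest state.
\item For $j=J,\ldots,1$:
  \begin{enumerate}
  \item Pair the odd states within each neuron.
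  \item Draw signs by the Gram--Schmidt walk until eq.~(\ref{accept}) holds.
  \item Reverse all signs if the length would increase.
  \item Apply eq.~(\ref{update}).
  \end{enumerate}
\end{itemize}
Main sequence:
\begin{enumerate}
\item Freeze the request neurons.
\item Form the hub flows (eq.~(\ref{hubflows})) and their neurons
  (eq.~(\ref{intflow})).
\item Freeze the hub neurons.
\item Decompose the hub flows into paths, join these at the hubs, and erase
  loops.
\end{enumerate}
\end{minipage}}

\end{document}
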